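\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PN}{\mathbb{P}_N}

\title{\bf Sharp bounds on always-survivor effects of time-varying treatments under truncation by death}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When participants can die before their outcome is assessed, quantiles of a composite of death and the outcome are identified, but they mix the effect on the outcome with the effect on survival. Effects among always-survivors separate the two but are not identified. We determine what observational data imply about these effects when treatment varies over time. The number of visits, the covariates, and the outcome distribution are arbitrary. Beyond the usual conditions for the g-formula, we assume only a limit on how one more interval of treatment can reorder death times. Monotonicity, a cap on the fraction harmed, and a lower bound on a copula are special cases. We prove that one backward recursion gives the sharp bounds, and that a single causal model attains each bound at all quantiles at once. Under monotonicity, with follow-up ending at the assessment, the recursion solves an optimal stopping problem. The sharp upper bound on an always-survivor quantile is then a survival-incorporated quantile minimized over discontinuation rules. If monotonicity holds for all treatment sequences, even knowing the joint law of all potential death times would not improve this bound. The bounds use participants who discontinue treatment and deaths that occur after the assessment. They can shrink to a point when the classical trimming bounds are vacuous. Under monotonicity, inverse probability weighting with estimated propensity scores gives uniformly valid confidence sets, with no density or margin condition.
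\end{abstract}

\section{Introduction}

\subsection{Background}

An outcome such as cognitive function is undefined for a person who has died. One response is to rank death below every outcome and compare quantiles of the resulting composite, known as survival-incorporated quantiles \citep{xiang2023}. \citet{xiang2024} estimate these quantiles from observational data by inverse probability of treatment weighting (IPTW), for both point and time-varying treatments. They also show that estimating the propensity score lowers the asymptotic variance.

A treatment that only prolongs life can raise a survival-incorporated quantile, and a survival benefit can hide harm to the outcome. The usual way to isolate the effect on the outcome is to restrict attention to always-survivors, who would be alive with or without treatment \citep{robins1986,frangakis2002}. Their mean effect is the survivor average causal effect (SACE). \citet{xiang2024} prefer the composite partly because identifying the SACE takes strong assumptions. This leaves the question of how much their type of data says about always-survivors without those assumptions.

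For one treatment decision and one survival indicator, the answer is given by trimming bounds \citep{horowitz1995,zhang2003,imai2008,lee2009}. Baseline covariates tighten these bounds \citep{long2013,semenova2025}, and \citet{semenova2026} give sharp covariate-adjusted bounds and efficient estimators without monotonicity. \citet{yang2016} and \citet{yang2018} showed that later survival is also informative. They consider one decision and a binary outcome, assume that mean outcomes are ordered across survival strata, and solve linear programs. \citet{yang2018} link the two death times by a parametric copula. For time-varying treatments, further assumptions have been used to obtain point identification \citep{shardell2015,josefsson2021}. Recent sharp bounds with sequential treatments address other problems, such as latent sequential ignorability \citep{ohnishi2026} and oracle strategies \citep{shahn2026}. We know of no sharp bounds on always-survivor effects that use the longitudinal structure of treatment and survival.

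This article derives such bounds for any number of decisions, with no assumption linking the outcome to the survival strata. The difficulty is that the potential death times under all durations of treatment must be coupled at once, and the law of each is known given a different part of the covariate history. We show that the admissible couplings have a greatest element in the relevant order, and we construct it. The construction also yields the whole identified set and all testable implications of the model.

Several ingredients have precedents. Extremal couplings of two ordered variables were studied by \citet{arnold2020} and \citet{nutz2022}. One step of our recursion is a min-plus product of Monge arrays. For permutations and copulas this is the Demazure product \citep{tiskin2015,pflueger2022,defant2025}, and our Lemma~\ref{l:step} is a probabilistic counterpart of its known description as a greatest element in the Bruhat order. Our confidence sets follow the idea of \citet{ji2023} of learning a dual solution on one sample and evaluating it on another.

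\subsection{Motivating clinical question}

\citet{xiang2024} ask whether statins affect cognitive decline in the Long Life Family Study. Statin use is recorded at three visits and cognition is reassessed at year 8. Statins may keep frail people alive, so the survivors on and off statins need not be comparable. Their analysis censors participants who stop statins, and deaths after year 8 play no part.

Both kinds of record carry information about always-survivors. If people with a certain history tend to die after stopping statins, then few people with that history would have survived with no statins at all. If the untreated survivors go on to live for many years, then few treated survivors who die soon after year 8 can be always-survivors. Our results combine these two arguments in the best possible way.

Section~\ref{s:setting} gives the setting and assumptions, and Section~\ref{s:bounds} constructs the bounds. Section~\ref{s:properties} states their sharpness and statistical properties. Section~\ref{s:examples} gives two examples and Section~\ref{s:discussion} discusses limitations. All proofs are in the Appendix.

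\section{Setting, definition, and assumptions}
\label{s:setting}

\subsection{Setting and notation}

Time runs on a grid $0,1,\dots,J$, which may be as fine as the death records. Treatment decisions $A_k\in\{0,1\}$ are made at visits $0=t_0<\dots<t_K$. The outcome is assessed at time $t>t_K$, and vital status is followed until time $J-1\ge t$. The death time $T$ lies in $\{1,\dots,J\}$. A participant is alive at time $s$ if $T>s$, so $T=J$ means alive at the end of follow-up. When follow-up ends at the assessment, as in \citet{xiang2024}, $J=t+1$.

The record $L_k$ is made at visit $k$, before $A_k$. It takes values in a standard Borel space and includes vital status and, for those who have died, the death time. The last record $L_{K+1}$ includes $T$ and, if $T>t$, a real outcome $Y$. After death no decisions are made, and later records only repeat the death time. Overbars denote histories. Each treatment sequence $\bar a$ has a potential trajectory $(L_0,L_1^{(a_0)},\dots,L_{K+1}^{(\bar a_K)})$.

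For $k=0,\dots,K+1$, let $g_k$ be the regimen that treats at the first $k$ visits and not afterwards, and let $T_k$ be the death time under $g_k$. Thus $g_0$ is ``never treat'' and $g_{K+1}$ is ``always treat''. Their outcomes are $Y^{(0)}$ and $Y^{(1)}$. The composite $\tilde Y^{(1)}$ equals $Y^{(1)}$ if $T_{K+1}>t$ and $-\infty$ otherwise. Let $H_k$ be the always-treated trajectory up to and including record $k$, and put $H=H_{K+1}$. The regimens $g_k$ and $g_{k+1}$ share the history $H_k$. An undefined outcome multiplied by zero is read as zero, and statements about conditional probabilities hold almost surely.

\subsection{Definition of always-survivor effects}

\begin{definition}[Always-survivors and principal score]
The always-survivors are the participants in $\cE=\{T_0>t,\ T_{K+1}>t\}$, and the SACE is $E(Y^{(1)}-Y^{(0)}\mid\cE)$. The principal score is $w=P(T_0>t\mid H)$.
\end{definition}

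Let $m=P(T_0>t)>0$. In the stratum $\{T_0>t\}$, the law of $Y^{(0)}$ is that of the never-treated survivors, and the law of $H$ has density $w/m$ relative to its population law. So $w$ is the only unknown in any comparison of the two outcome distributions in this stratum. If treatment cannot cause death, the stratum equals $\cE$. For $0<\tau<1$, we call $y$ a $\tau$th quantile of $X$ if $P(X\le y)\ge\tau$ and $P(X\ge y)\ge1-\tau$.

\subsection{Assumptions}

\begin{assumption}[No unmeasured confounding]
\label{a:nuc}
For every $\bar a$ and $k\le K$, among those alive at visit $k$ with $\bar A_{k-1}=\bar a_{k-1}$, the decision $A_k$ is independent of the trajectory under $\bar a$ given $\bar L_k$.
\end{assumption}

\begin{assumption}[Consistency]
The observed records equal the potential records under the treatments received.
\end{assumption}

\begin{assumption}[Positivity]
\label{a:pos}
Among those alive at visit $k$, $0<P(A_k=1\mid\bar L_k,\bar A_{k-1})<1$.
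\end{assumption}

Under these assumptions the trajectory under $\bar a$ has the \emph{g-formula law} $\prod_kP(dl_k\mid\bar L_{k-1}=\bar l_{k-1},\bar A_{k-1}=\bar a_{k-1})$ \citep{robins1986}. This identifies the law of $H$ and the survival curves
\[
S_k(u)=P(T_k>u\mid H_k),\qquad R_k(u)=P(T_{k+1}>u\mid H_k)=E\{S_{k+1}(u)\mid H_k\}.
\]
The next assumption is the only one that links different regimens.

\begin{assumption}[Concordance of death times]
\label{a:conc}
For $k\le K$ and $u,v\in\{0,\dots,J\}$,
\begin{equation}
\label{e:conc}
P(T_k>u,\ T_{k+1}\le v\mid H_k)\le c_k(u,v).
\end{equation}
Here $c_k(u,v)\ge0$ is a specified function of $H_k$, which may depend on the observed-data law, such that
\begin{enumerate}
\item[(C1)] $c_k(u,0)=0$ and $c_k(u,J)=S_k(u)$;
\item[(C2)] for $v<v'$, the difference $c_k(u,v')-c_k(u,v)$ is nonincreasing in $u$.
\end{enumerate}
\end{assumption}

The left side of \eqref{e:conc} always satisfies (C1) and (C2), so these conditions ask only that the bound have the same shape. Appendix~\ref{ap:cases} verifies the following cases.
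\begin{itemize}
\item \emph{Monotonicity.} One more interval of treatment never shortens life: $T_0\le T_1\le\dots\le T_{K+1}$. This is \eqref{e:conc} with $c_k(u,v)=\{S_k(u)-S_k(v)\}^+$. For a harmful exposure, exchange the treatment labels.
\item \emph{Bounded harm.} For every $u$, $P(T_k>u\ge T_{k+1}\mid H_k)\le\varepsilon_k$. This is \eqref{e:conc} with $c_k(u,v)=\min[S_k(u),\{S_k(u)-S_k(v)\}^++\varepsilon_k]$. It ranges from monotonicity at $\varepsilon_k=0$ to no restriction at $\varepsilon_k=1$.
\item \emph{Copula bound.} For a given copula $\Gamma_k$,
\[
P(T_k\le u,\ T_{k+1}\le v\mid H_k)\ge\Gamma_k\{1-S_k(u),1-R_k(v)\}.
\]
The product copula gives positive quadrant dependence, and $\Gamma_k=\min$ gives rank preservation.
\end{itemize}

A \emph{model} is a joint law of all potential trajectories and the treatments. It is \emph{admissible} if it satisfies Assumptions~\ref{a:nuc}--\ref{a:conc} and generates the observed-data law. A bound is \emph{sharp} if it is the supremum or infimum over admissible models.

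\section{Bounding always-survivor effects from observational data}
\label{s:bounds}

Let $B$ be an event determined by $H$, such as $\{\tilde Y^{(1)}>y\}$. We bound $P(T_0>t,B)$ from above. Lower bounds follow by passing to the complement of $B$.

\subsection{Point treatment settings}

Take $K=0$ and assume monotonicity. Fix $v\ge t$. An always-survivor either would die by time $v$ if untreated, or would be alive at time $v$ if treated. Hence
\begin{equation}
\label{e:point}
P(T_0>t,B\mid L_0)\le\min_{t\le v\le J}\big\{P(t<T_0\le v\mid L_0)+P(T_1>v,B\mid L_0)\big\}.
\end{equation}
Each term on the right concerns one regimen and is identified. The classical trimming bound uses only $v=t$ and $v=J$.

\subsection{Time-varying settings}

In general, the same split can be made at each visit, with a threshold that depends on the history. Define, backwards in $k$,
\begin{equation}
\label{e:rec}
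\begin{aligned}
V_{K+1}^B(u)&=\one_B\,\one\{T_{K+1}>u\},\\
V_k^B(u)&=\min_{0\le v\le J}\big[c_k(u,v)+E\{V_{k+1}^B(v)\mid H_k\}\big],\qquad k=K,\dots,0.
\end{aligned}
\end{equation}
The proposed bound on $P(T_0>t,B)$ is
\[
\nu(B)=E\{V_0^B(t)\}.
\]
It is a function of the observed-data law. For an integrable function $Z$ of $H$, the corresponding bound on $E(Z\one\{T_0>t\})$ is
\[
\cC(Z)=\int_0^\infty\nu(Z>z)\,dz-\int_{-\infty}^0\{m-\nu(Z>z)\}\,dz.
\]

\section{Sharpness and statistical properties of the bounds}
\label{s:properties}

Theorem~\ref{t:sharp} is the main result. It shows that the recursion loses no information, and that one model attains the bound at all outcome thresholds. The proof is in Appendix~\ref{ap:sharp}.

\begin{theorem}[Sharpness]
\label{t:sharp}
Fix an observed-data law satisfying Assumption~\ref{a:pos}, and nonnegative functions $c_k$ satisfying (C1) and (C2).
\begin{enumerate}
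\item[(i)] An admissible model exists if and only if
\begin{equation}
\label{e:test}
S_k(u)\le c_k(u,v)+R_k(v)\qquad\text{for all }k\le K\text{ and all }u,v.
\end{equation}
\item[(ii)] In every admissible model, $P(T_k>u,B\mid H_k)\le V_k^B(u)$ for all $k$, $u$, and $B$.
\item[(iii)] Suppose \eqref{e:test} holds, and let $Z$ be a measurable function of $H$ with values in $[-\infty,\infty]$. There is one admissible model in which equality holds in (ii) for all $k$ and $u$ and all events $B$ of the form $\{Z>z\}$ or $\{Z\ge z\}$.
\end{enumerate}
\end{theorem}

From now on we assume \eqref{e:test}. Theorem~\ref{t:set}, proved in Appendix~\ref{ap:set}, describes every outcome distribution that the data allow in the stratum $\{T_0>t\}$.

\begin{theorem}[Identified set]
\label{t:set}
\leavevmode
\begin{enumerate}
\item[(i)] The set of principal scores of admissible models is
\[
\cW=\big\{w(H)\in[0,1]:\ E(w)=m,\ \ E(w\one_B)\le\nu(B)\text{ for all }B\big\}.
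\]
\item[(ii)] For integrable $Z$, the set of possible values of $E(Z\mid T_0>t)$ is $[-\cC(-Z)/m,\ \cC(Z)/m]$.
\item[(iii)] A number $y$ is a $\tau$th quantile of $\tilde Y^{(1)}$ given $T_0>t$ in some admissible model if and only if
\begin{equation}
\label{e:quant}
\nu(\tilde Y^{(1)}\ge y)\ge(1-\tau)m\qquad\text{and}\qquad\nu(\tilde Y^{(1)}\le y)\ge\tau m.
\end{equation}
\end{enumerate}
\end{theorem}

Under monotonicity, parts (ii) and (iii) give sharp bounds on the SACE and on always-survivor quantile effects. One takes $Z=Y^{(1)}\one\{T_{K+1}>t\}$ in (ii) and subtracts the identified mean or quantile of $Y^{(0)}$.

Without monotonicity, the size of $\cE$ and the law of $Y^{(0)}$ in $\cE$ are also unknown. Theorem~\ref{t:sace} covers this case. It linearizes the ratio that defines the SACE, as \citet{ji2023} and \citet{semenova2026} do for point treatments. The proof is in Appendix~\ref{ap:sace}.

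\begin{theorem}[The SACE without monotonicity]
\label{t:sace}
Let $J=t+1$ and let the outcome be bounded. For real $\delta$, define
\[
G(\delta)=\inf_\lambda\Big[E\big\{(\lambda-Y^{(0)})^+\one\{T_0>t\}\big\}+\cC\big((Y^{(1)}-\delta-\lambda)\one\{T_{K+1}>t\}\big)\Big],
\]
where $\lambda$ ranges over bounded measurable functions of $L_0$. Then $G(\delta)$ is the maximum of $E\{(Y^{(1)}-Y^{(0)}-\delta)\one_\cE\}$ over admissible models. Consequently, the sharp upper bound on the SACE over admissible models with $P(\cE)>0$ is $\inf\{\delta:G(\delta)\le0\}$. The sharp lower bound follows by changing the sign of the outcome.
\end{theorem}

Under monotonicity the bounds have a direct interpretation. A \emph{threshold rule} $\mathbf v$ is a sequence of integers $t=v_{-1}\le v_0\le\dots\le v_K\le J$ in which $v_k$ is a function of $H_k$. Its value is
\begin{equation}
\label{e:value}
D(\mathbf v,B)=\sum_{k=0}^KP(v_{k-1}<T_k\le v_k)+P(T_{K+1}>v_K,\ B).
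\end{equation}
A \emph{discontinuation rule} is a variable $\sigma\in\{0,\dots,K+1\}$ such that $H_k$ determines whether $\sigma=k$. It defines the dynamic regimen that stops treatment at visit $\sigma$, where $\sigma=K+1$ means never stopping. Let $\tilde Y^\sigma$ be the following composite outcome under this regimen: $-\infty$ for those who die by time $t$, $+\infty$ for survivors who stopped, and $Y^{(1)}$ for survivors who did not. Write $q_s^\sigma=\inf\{y\in\mathbb R:P(\tilde Y^\sigma\le y)\ge s\}$. Appendix~\ref{ap:mono} proves the next theorem.

\begin{theorem}[Monotonicity and optimal discontinuation]
\label{t:mono}
Assume monotonicity.
\begin{enumerate}
\item[(i)] For every $B$, $\nu(B)=\min_{\mathbf v}D(\mathbf v,B)$.
\item[(ii)] If $J=t+1$, then $V_k^B(t)=\min[S_k(t),E\{V_{k+1}^B(t)\mid H_k\}]$, and
\[
\cW=\big\{w(H):\ 0\le w\le\one\{T_{K+1}>t\},\ \ E(w)=m,\ \ E(w\mid H_k)\le S_k(t)\text{ for }k\le K\big\}.
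\]
The sharp upper bound on the always-survivor quantile $\inf\{y:P(Y^{(1)}\le y\mid\cE)\ge\tau\}$ is
\begin{equation}
\label{e:siq}
\inf_\sigma\ q^\sigma_{1-(1-\tau)m}.
\end{equation}
\item[(iii)] Let $J=t+1$. Suppose an admissible model $Q$ is monotone for all treatment sequences, meaning that $T^{(\bar a)}\le T^{(\bar b)}$ whenever $\bar a\le\bar b$ coordinatewise. Then every $w\in\cW$ is the principal score of an admissible model in which the $2^{K+1}$ potential death times have the same joint law as under $Q$.
\end{enumerate}
\end{theorem}

Formula \eqref{e:siq} connects the two approaches to truncation by death. Suppose $m>1/2$, take $\tau=1-1/(2m)$, and use the rule that never stops. Then \eqref{e:siq} shows that the difference in survival-incorporated medians is an upper bound on the always-survivor effect at quantile $\tau$. This is the classical trimming bound, and minimizing over discontinuation rules makes it sharp. Part (iii) shows that nothing more is gained from regimens that start or resume treatment later.

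We now turn to inference under monotonicity, based on $N$ independent and identically distributed participants.

\begin{assumption}[Propensity score model]
\label{a:ps}
Among those alive, the probability of $A_k=1$ given the past follows a logistic model $p_\theta$ with linear predictor $\theta^\top X_k$, where $X_k$ is a function of $(\bar L_k,\bar A_{k-1})$. For a constant $C$, we have $\|X_k\|\le C$, the true parameter satisfies $\|\theta^*\|\le C$, and the Fisher information has smallest eigenvalue at least $1/C$.
\end{assumption}

Let $\hat\theta$ be the maximum likelihood estimator, $s_\theta$ the score of one participant, and $\PN$ the sample mean. The IPTW weight of a survivor under $g_k$ is
\[
W_k=\frac{\one\{T>t,\ \bar A_K=g_k\}}{\prod_{j=0}^Kp_\theta(A_j\mid\bar L_j,\bar A_{j-1})}.
\]
Evaluate $\mathbf v$ and $B$ at the observed records, and put
\[
\Phi(\mathbf v,B)=\sum_{k=0}^KW_k\one\{v_{k-1}<T\le v_k\}+W_{K+1}\one\{T>v_K\}\one_B.
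\]
At $\theta^*$, the mean of $\Phi(\mathbf v,B)$ is $D(\mathbf v,B)$. For each $y$, choose threshold rules $\mathbf v_y^+$ and $\mathbf v_y^-$ by any method from an independent training sample, such as the other half of the study. Define
\[
\psi_y^+=\Phi(\mathbf v_y^+,\{\tilde Y^{(1)}\ge y\})-(1-\tau)W_0,\qquad
\psi_y^-=\Phi(\mathbf v_y^-,\{\tilde Y^{(1)}\le y\})-\tau W_0.
\]
Let $(\hat\omega_y^\pm)^2$ be the mean squared residual from the least squares regression of $\psi_y^\pm(\hat\theta)$ on $(1,s_{\hat\theta})$. Let $z_\alpha$ be the standard normal $1-\alpha/2$ quantile. The confidence set for the $\tau$th always-survivor quantile of $Y^{(1)}$ is
\[
\hat{\mathcal Q}=\big\{y:\ \sqrt N\,\PN\psi_y^\pm(\hat\theta)\ge-z_\alpha(\hat\omega_y^\pm+N^{-1/8})\text{ for both signs}\big\}.
\]
Theorem~\ref{t:ci}, proved in Appendix~\ref{ap:ci}, allows discrete outcomes and ties in the minima in \eqref{e:rec}.

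\begin{theorem}[Confidence sets with estimated propensity scores]
\label{t:ci}
Suppose Assumptions~\ref{a:nuc}--\ref{a:pos} and \ref{a:ps} hold, together with monotonicity. The model and the point $y=y_N$ may vary with $N$, while $K$, $C$, and the dimension of $\theta$ stay fixed.
\begin{enumerate}
\item[(i)] If $y_N$ satisfies \eqref{e:quant}, then $\liminf_NP(y_N\in\hat{\mathcal Q})\ge1-\alpha$, however the rules are chosen.
\item[(ii)] Suppose $y_N$ violates one inequality in \eqref{e:quant} by $\eta_N$, where $\sqrt N\eta_N\to\infty$. If the corresponding rule and event satisfy $D(\mathbf v,B)-\nu(B)=o_P(\eta_N)$, then $P(y_N\in\hat{\mathcal Q})\to0$.
\item[(iii)] Let $\hat d_k(v)$ be a training-sample estimate of $d_k(v)=E\{V_{k+1}^B(v)\mid H_k\}-S_k(v)$. If each $v_k$ minimizes $\hat d_k(v)$ over $v\ge v_{k-1}$, then, given the training sample,
\[
D(\mathbf v,B)-\nu(B)\le2\sum_{k=0}^KE\max_v|\hat d_k(v)-d_k(v)|.
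\]
\end{enumerate}
\end{theorem}

Coverage therefore does not depend on how well the survival curves and outcome regressions are estimated. If the $\hat d_k$ are consistent in mean, every fixed point outside the sharp bounds is excluded with probability tending to one. If they converge at rate $N^{-1/2}$, violations of any larger order are detected.

\section{Numerical examples}
\label{s:examples}

Both examples are exact population calculations. They have two decisions, no baseline covariates, a binary outcome, and monotonicity. Everyone is alive at visit 1. Under treatment, a marker of frailty $L_1$ equals 0 or 1 with probability $1/2$ each.

\subsection{Information from discontinuation}

Let $J=t+1$. Under $g_0$, let $m=0.7$ and let half of the survivors have $Y=1$. The other regimens are described below.

\begin{center}
\begin{tabular}{|l c c|}
\hline
 & $L_1=0$ & $L_1=1$\\
\hline
Survival probability if treatment continues & 0.9 & 0.9\\
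Survival probability if treatment stops at visit 1 & 0.9 & 0.5\\
$P(Y=1)$ among survivors if treatment continues & 0.9 & 0.1\\
\hline
\end{tabular}
\end{center}

The mean among survivors is $0.5$ under both $g_0$ and $g_2$, and both survival-incorporated medians are 0. The trimming bounds on the SACE are $[-0.143,0.143]$. Theorem~\ref{t:mono} gives
\begin{align*}
\nu(\tilde Y^{(1)}=1)&=\min\{0.7,\ \tfrac12\min(0.9,0.81)+\tfrac12\min(0.5,0.09)\}=0.45,\\
\nu(\tilde Y^{(1)}=0)&=\min\{0.7,\ \tfrac12\min(0.9,0.09)+\tfrac12\min(0.5,0.81)\}=0.295.
\end{align*}
The always-survivor mean under treatment thus lies between $0.405/0.7$ and $0.45/0.7$, and the sharp bounds on the SACE are $[0.079,0.143]$. They establish a benefit that none of the other three summaries shows.

\subsection{Information from discontinuation and later deaths together}

Let $t_1=1$, $t=2$, and $J=4$. Suppose $T_2=4$, $T_1=4-L_1$, and $Y^{(1)}=1-L_1$. Let $T_0$ equal 2 or 4 with probability $1/2$ each. For $B=\{Y^{(1)}=0\}$, the rule $v_0=3$, $v_1=3+L_1$ makes every term of \eqref{e:value} zero. Hence $E(Y^{(1)}\mid\cE)=1$ is identified.

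If deaths after $t$ are ignored, Theorem~\ref{t:mono}(ii) gives the vacuous interval $[0,1]$ for this mean. If those who stop treatment are ignored, \eqref{e:point} applied to $T_0\le T_2$ also gives $[0,1]$. Here the two sources of information help only in combination.

\section{Discussion}
\label{s:discussion}

The recursion \eqref{e:rec} determines what longitudinal data say about participants who would survive untreated, and Theorem~\ref{t:sace} carries this over to the SACE without monotonicity. The bounds depend only on the g-formula laws. A sequentially randomized trial that records the same variables could therefore not narrow them. Under monotonicity they can be estimated by the same kind of weighting as survival-incorporated quantiles, so the two can be reported together.

The gain over trimming bounds rests on an assumption. Our monotonicity applies to each interval of treatment and to death times, whereas trimming compares only two regimens at one time. Condition \eqref{e:test} is all that the data can test about Assumption~\ref{a:conc}. The bounded harm and copula versions allow sensitivity analysis.

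Two cases with follow-up beyond the assessment remain open. When $J>t+1$, the bound in Theorem~\ref{t:sace} is still valid, but we have not shown that it is sharp without monotonicity. In the same setting, monotonicity for all treatment sequences may give tighter bounds than monotonicity along $g_0,\dots,g_{K+1}$. Our confidence sets cover only the monotone case, and we have not treated loss to follow-up.

\appendix
\begin{center}
{\large\bf APPENDIX}
\end{center}

\section{Proofs}

\subsection{Proof of Theorem~\ref{t:sharp}: sharpness}
\label{ap:sharp}

The first lemma reduces the construction of a model to a coupling of the death times.

\begin{lemma}
\label{l:complete}
\leavevmode
\begin{enumerate}
\item[(i)] Any joint law of the potential trajectories in which each has its g-formula law extends to a model that satisfies Assumptions~\ref{a:nuc}--\ref{a:pos} and generates the observed-data law.
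\item[(ii)] So does any law of $(H,T_0,\dots,T_K)$ in which $H$ has its g-formula law and $P(T_k>u\mid H_k)=S_k(u)$ for all $k,u$. The never-treated trajectory may also be prescribed jointly with these variables, provided that it has its g-formula law, starts from the same $L_0$, and has death time $T_0$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{l:complete}.}
(i) Draw $A_0,A_1,\dots$ in turn from the observed propensity scores, using new independent uniform variables, and define the observed records by consistency. Assumptions~\ref{a:nuc}--\ref{a:pos} then hold. The resulting law of the data is the g-formula law multiplied by the propensity scores, which is the observed-data law.

(ii) For each $k\le K$, draw the remainder of the trajectory under $g_k$ from its g-formula conditional law given $(H_k,T_k)$. Skip $k=0$ if that trajectory is prescribed. Since $(H_k,T_k)$ has the correct law, so does the whole trajectory. These draws do not conflict, because the new records are indexed by sequences whose first zero is at visit $k$.

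Draw every remaining potential record, in order of time, from its g-formula transition law given its own potential history, with new independent randomness. Any other regimen first follows an initial part of the trajectory of some $g_k$ and then follows these transitions. Its trajectory therefore has the g-formula law, and (i) applies.
\hfill$\square$

\medskip
The second lemma carries out one step of the recursion for all outcome thresholds at once.

\begin{lemma}
\label{l:step}
Let $X\in\{1,\dots,J\}$ and $\rho\sim\mathrm{Uniform}(0,1)$ have any joint law. Let $S$ be a survival function with $S(0)=1$ and $S(J)=0$. Let $c\ge0$ satisfy (C1), (C2), and $S(u)\le c(u,v)+P(X>v)$ for all $u,v$. Then there is a function $U$ of $(X,\rho)$, with values in $\{1,\dots,J\}$, such that for all $u,v$ and all $r\in[0,1]$,
\begin{align}
P(U>u)&=S(u),\label{e:la}\\
P(U>u,\ X\le v)&\le c(u,v),\label{e:lb}\\
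P(U>u,\ \rho>r)&=\min_{v'}\{c(u,v')+P(X>v',\ \rho>r)\}.\label{e:lc}
\end{align}
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{l:step}.}
Put
\[
f_{u,r}(v)=c(u,v)+P(X>v,\ \rho>r),\qquad F(u,r)=\min_vf_{u,r}(v),
\]
and let $v^*(u,r)$ be the largest minimizer. Both $f$ and $F$ are continuous in $r$. For $v<v'$,
\[
f_{u,r}(v')-f_{u,r}(v)=c(u,v')-c(u,v)-P(v<X\le v',\ \rho>r).
\]
This difference is nonincreasing in $u$ by (C2), and it is nondecreasing in $r$. If $v'=v^*(u,r)$, the difference is at most zero for every $v<v'$. It remains so when $u$ increases or $r$ decreases, and the largest minimizer is then at least $v'$. Thus $v^*$ is nondecreasing in $u$ and nonincreasing in $r$. This is the monotone minimizer argument of \citet{topkis1978}.

Define the events
\[
\Omega_u=\{X>v^*(u,\rho)\},
\]
which decrease in $u$. Fix $u$. The function $v^*(u,\cdot)$ is constant on each of finitely many intervals that partition $[0,1]$. Suppose it equals $v$ on $(r_1,r_2)$. By continuity, $F(u,r)=f_{u,r}(v)$ on $[r_1,r_2]$, so
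\[
F(u,r_1)-F(u,r_2)=P(X>v,\ r_1<\rho\le r_2)=P(\Omega_u,\ r_1<\rho\le r_2).
\]
Also $F(u,1)=\min_vc(u,v)=0$. Summing over intervals gives
\begin{equation}
\label{e:env}
P(\Omega_u,\ \rho>r)=F(u,r)\qquad\text{for all }r\in[0,1].
\end{equation}
By hypothesis $f_{u,0}(v)\ge S(u)$, with equality at $v=J$ by (C1). Hence $P(\Omega_u)=F(u,0)=S(u)$. In particular, $P(\Omega_0)=1$ and $P(\Omega_J)=0$. Set $U=1+\sum_{u=1}^{J-1}\one_{\Omega_u}$. Then $\{U>u\}=\Omega_u$ almost surely for every $u$, which proves \eqref{e:la} and \eqref{e:lc}.

To prove \eqref{e:lb}, fix $u$ and $v$. Since $v^*(u,\cdot)$ is nonincreasing, there is $r_0\in[0,1]$ such that $v^*(u,r)\ge v$ for $r<r_0$ and $v^*(u,r)<v$ for $r>r_0$. When $\rho<r_0$, the events $\Omega_u$ and $\{X\le v\}$ cannot both occur. When $\rho>r_0$, the event $\{X>v\}$ implies $\Omega_u$. By \eqref{e:env},
\begin{align*}
P(\Omega_u,\ X\le v)&=P(\Omega_u,\ \rho>r_0)-P(X>v,\ \rho>r_0)\\
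&=F(u,r_0)-P(X>v,\ \rho>r_0)\le c(u,v).
\end{align*}
The last step uses $F(u,r_0)\le f_{u,r_0}(v)$.
\hfill$\square$

\medskip
\noindent\textit{Proof of Theorem~\ref{t:sharp}.}
For any $u$ and $v$,
\[
\{T_k>u\}\cap B\ \subset\ \{T_k>u,\ T_{k+1}\le v\}\cup\big(\{T_{k+1}>v\}\cap B\big).
\]
In an admissible model it follows that
\[
P(T_k>u,B\mid H_k)\le c_k(u,v)+E\{P(T_{k+1}>v,B\mid H_{k+1})\mid H_k\}.
\]
Taking $B$ to be the sure event shows that \eqref{e:test} is necessary. Minimizing over $v$ and using backward induction proves (ii).

Now assume \eqref{e:test}. We construct the model in (iii), which also completes (i). After a strictly increasing transformation we may take $Z$ to be bounded. Let $H$ have its g-formula law, and let $\xi_0,\dots,\xi_K$ be uniform variables independent of $H$ and of each other. For $k=K+1,\dots,0$ we construct $T_k$, a function of $(H,\xi_k,\dots,\xi_K)$, such that
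\begin{equation}
\label{e:ind}
P(T_k>u\mid H_k)=S_k(u),\qquad P(T_k>u,B\mid H_k)=V_k^B(u)
\end{equation}
for all $u$ and all $B$ of the form $\{Z>z\}$ or $\{Z\ge z\}$. For $k=K+1$, take the death time recorded in $H$.

Suppose $T_{k+1}$ has been constructed. Let $F_k$ be the conditional distribution function of $Z$ given $H_k$, and put
\[
\rho_k=F_k(Z-)+\xi_k\{F_k(Z)-F_k(Z-)\}.
\]
Given $H_k$, this variable is uniform \citep{ruschendorf2009}. On $\{Z>z\}$ we have $\rho_k\ge F_k(z)$, and on $\{Z\le z\}$ we have $\rho_k\le F_k(z)$. Hence $\{Z>z\}=\{\rho_k>F_k(z)\}$ almost surely. Similarly, $\{Z\ge z\}=\{\rho_k>F_k(z-)\}$ almost surely.

By \eqref{e:ind} for $k+1$, $P(T_{k+1}>v\mid H_k)=R_k(v)$. Condition \eqref{e:test} therefore lets us apply Lemma~\ref{l:step} conditionally on $H_k$, with $X=T_{k+1}$, $\rho=\rho_k$, $S=S_k$, and $c=c_k$. Let $T_k$ be the resulting $U$. It is measurable, because $v^*$ is the largest minimizer among finitely many functions that are measurable in $H_k$ and continuous in $r$.

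Equation \eqref{e:la} gives the first part of \eqref{e:ind}, and \eqref{e:lb} gives \eqref{e:conc} for this $k$. Equation \eqref{e:lc} at $r=F_k(z)$ or $r=F_k(z-)$ gives
\[
P(T_k>u,B\mid H_k)=\min_v\{c_k(u,v)+P(T_{k+1}>v,B\mid H_k)\}.
\]
By \eqref{e:ind} for $k+1$, the last probability is $E\{V_{k+1}^B(v)\mid H_k\}$. The right side is therefore $V_k^B(u)$, which completes the induction.

Later steps do not change variables already constructed, so \eqref{e:conc} holds for every $k$. Lemma~\ref{l:complete} extends $(H,T_0,\dots,T_K)$ to an admissible model.
\hfill$\square$

\subsection{Proof of Theorem~\ref{t:set}: the identified set}
\label{ap:set}

Let $\cW'$ be the set of principal scores of admissible models. Theorem~\ref{t:sharp}(ii) gives $\cW'\subset\cW$.

We first show that $\cW'$ is convex and compact in the weak-$*$ topology of $L^\infty$, the space of bounded functions of $H$. Describe a coupling by the functions $\kappa_j=P\{(T_0,\dots,T_K)=j\mid H\}$, for $j\in\{1,\dots,J\}^{K+1}$. By Lemma~\ref{l:complete}, a family $(\kappa_j)$ comes from an admissible model exactly when $\kappa_j\ge0$, $\sum_j\kappa_j=1$, and, for all $k\le K$ and all $u,v$,
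\[
E\Big(\sum_j\kappa_j\one\{j_k>u\}\Bigm|H_k\Big)=S_k(u),\qquad
E\Big(\sum_j\kappa_j\one\{j_k>u,\ j_{k+1}\le v\}\Bigm|H_k\Big)\le c_k(u,v).
\]
Here $j_{K+1}$ stands for $T_{K+1}$, which is a function of $H$. Each constraint is linear and can be checked by integrating against nonnegative integrable functions, so each is weak-$*$ closed. By the Banach--Alaoglu theorem, these families form a compact convex set. Its image under the continuous linear map $(\kappa_j)\mapsto\sum_j\kappa_j\one\{j_0>t\}$ is $\cW'$.

For $w\in\cW$ and integrable $Z$,
\[
E(wZ)=\int_0^\infty E(w\one\{Z>z\})\,dz-\int_{-\infty}^0\big[m-E(w\one\{Z>z\})\big]\,dz\le\cC(Z).
\]
By Theorem~\ref{t:sharp}(iii), equality holds for some element of $\cW'$. Hence
\begin{equation}
\label{e:support}
\max_{w\in\cW'}E(wZ)=\max_{w\in\cW}E(wZ)=\cC(Z).
\end{equation}
If some $w\in\cW$ were outside $\cW'$, the Hahn--Banach theorem would give an integrable $Z$ with $E(wZ)>\max_{w'\in\cW'}E(w'Z)$. This contradicts \eqref{e:support} and proves (i). Part (ii) follows from \eqref{e:support} for $Z$ and $-Z$, together with convexity.

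In (iii), necessity follows from Theorem~\ref{t:sharp}(ii). Conversely, suppose \eqref{e:quant} holds. By Theorem~\ref{t:sharp}(iii), each of the conditions
\[
E(w\one\{\tilde Y^{(1)}\ge y\})\ge(1-\tau)m,\qquad E(w\one\{\tilde Y^{(1)}\le y\})\ge\tau m
\]
holds for some $w\in\cW$. Consider the segment joining two such scores. The two left sides add up to at least $m$, so at least one condition holds at each point of the segment. The conditions thus define two nonempty closed sets that cover a connected set, and these sets must intersect.
\hfill$\square$

\subsection{Proof of Theorem~\ref{t:sace}: the SACE without monotonicity}
\label{ap:sace}

Put
\[
\Lambda(w,\lambda)=E\big\{(\lambda-Y^{(0)})^+\one\{T_0>t\}\big\}+E\big\{w\,(Y^{(1)}-\delta-\lambda)\one\{T_{K+1}>t\}\big\}.
\]
In a model with principal score $w$, the second term equals $E\{(Y^{(1)}-\delta-\lambda)\one_\cE\}$. Moreover,
\begin{equation}
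\label{e:cut}
(\lambda-Y^{(0)})\one_\cE\le(\lambda-Y^{(0)})^+\one\{T_0>t\}.
\end{equation}
Thus $E\{(Y^{(1)}-Y^{(0)}-\delta)\one_\cE\}\le\Lambda(w,\lambda)$ for every $\lambda$. By \eqref{e:support}, $G(\delta)=\inf_\lambda\max_{w\in\cW}\Lambda(w,\lambda)$, so $G(\delta)$ is an upper bound.

The minimax theorem of \citet{fan1953} allows a maximum over a compact convex set to be exchanged with an infimum over a convex set, when the function is concave and upper semicontinuous in the first argument and convex in the second. Here $\cW$ is compact and convex, and $\Lambda$ is affine and continuous in $w$ and convex in $\lambda$. Hence some $w^*\in\cW$ has $\inf_\lambda\Lambda(w^*,\lambda)=G(\delta)$. It remains to find an admissible model with score $w^*$ in which \eqref{e:cut} is an equality for some $\lambda$.

Take $(H,T_0,\dots,T_K)$ from an admissible model with score $w^*$, and let $\pi=P(\cE\mid L_0,T_0>t)$. Using new randomness, draw $U$ uniformly on $(0,\pi)$ for participants in $\cE$, and uniformly on $(\pi,1)$ for the others with $T_0>t$. Given $L_0$ and $T_0>t$, the variable $U$ is uniform on $(0,1)$.

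Let $q(\cdot\mid L_0)$ be the identified quantile function of $Y^{(0)}$ given $L_0$ and $T_0>t$, with $q(0\mid L_0)$ set to a fixed lower bound for the outcome. Put $Y^{(0)}=q(U\mid L_0)$ on $\{T_0>t\}$. Draw the rest of the never-treated trajectory from its conditional law given $L_0$, $T_0$, and, for survivors, $Y^{(0)}$. Since $J=t+1$, we have $\{T_0>t\}=\{T_0=J\}$, so this trajectory has its g-formula law. Lemma~\ref{l:complete} gives an admissible model with score $w^*$.

With $\lambda=q(\pi\mid L_0)$, we have $Y^{(0)}\le\lambda$ on $\cE$ and $Y^{(0)}\ge\lambda$ on $\{T_0>t\}\setminus\cE$. So \eqref{e:cut} is an equality, and the model attains $\Lambda(w^*,\lambda)\ge G(\delta)$. This proves the first claim. It follows that $G(\delta)\le0$ exactly when the SACE is at most $\delta$ in every admissible model with $P(\cE)>0$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{t:mono}: monotonicity and optimal discontinuation}
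\label{ap:mono}

\noindent\textit{Part (i).}
Since $c_k(u,v)=\{S_k(u)-S_k(v)\}^+$ is nonincreasing in $u$, so is $V_k^B(u)$. The same is true of $V_{K+1}^B$. Also $c_k(u,v)=0$ for $v\le u$. A choice $v<u$ in \eqref{e:rec} is therefore never better than $v=u$, and
\[
V_k^B(u)=S_k(u)+\min_{v\ge u}d_k(v),\qquad d_k(v)=E\{V_{k+1}^B(v)\mid H_k\}-S_k(v).
\]
For a threshold rule, $v_{k-1}$ and $v_k$ are functions of $H_k$. Hence
\[
P(v_{k-1}<T_k\le v_k)+E\{V_{k+1}^B(v_k)\}-E\{V_k^B(v_{k-1})\}=E\Big\{d_k(v_k)-\min_{v\ge v_{k-1}}d_k(v)\Big\}.
\]
Summing over $k$ gives
\begin{equation}
\label{e:regret}
D(\mathbf v,B)-\nu(B)=\sum_{k=0}^KE\Big\{d_k(v_k)-\min_{v\ge v_{k-1}}d_k(v)\Big\}.
\end{equation}
The right side is nonnegative, and it is zero when each $v_k$ is a minimizer.

\medskip
\noindent\textit{Part (ii).}
The only thresholds are now $t$ and $J$, and $V_{k+1}^B(J)=0$. This gives the stated recursion. Threshold rules correspond to discontinuation rules through $\sigma=\min\{k:v_k=J\}$, with $\sigma=K+1$ if there is no such $k$. The value of the rule is
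\begin{equation}
\label{e:stop}
\sum_{k=0}^KE\big[S_k(t)\one\{\sigma=k\}\big]+P(\sigma=K+1,\ T_{K+1}>t,\ B).
\end{equation}
Every principal score satisfies the constraints in (ii), because $T_0\le T_k$. Conversely, let $w$ satisfy them. Then $E(w\one_B\one\{\sigma=k\})\le E[S_k(t)\one\{\sigma=k\}]$ for $k\le K$, and $E(w\one_B\one\{\sigma=K+1\})$ is at most the last term of \eqref{e:stop}. So $E(w\one_B)$ is at most \eqref{e:stop} for every $\sigma$, and $w\in\cW$ by (i).

For $B=\{\tilde Y^{(1)}>y\}$, the value \eqref{e:stop} is $P(\tilde Y^\sigma>y)$. By Theorem~\ref{t:sharp}(ii) and (iii), the largest possible quantile is
\[
\inf\{y:\nu(\tilde Y^{(1)}>y)\le(1-\tau)m\}=\inf\{y:P(\tilde Y^\sigma>y)\le(1-\tau)m\text{ for some }\sigma\}.
\]
The equality holds because the minimum in (i) is attained. The right side is \eqref{e:siq}.

\medskip
\noindent\textit{Part (iii).}
Let $Q'$ be an admissible model with score $w$. We modify $Q$ by redrawing only those parts of the trajectories in which the participant survives whatever treatment follows.

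In either model, let $M=\min\{k:T_k>t\}$, with $M=\infty$ if $T_{K+1}\le t$. By monotonicity, $\{M\le k\}=\{T_k>t\}$. The following quantities are therefore the same under $Q$ and $Q'$:
\begin{equation}
\label{e:same}
P(M\le k\mid H_k)=S_k(t),\qquad P(M=k\mid H_{k-1})=R_{k-1}(t)-S_{k-1}(t)\quad(k\ge1).
\end{equation}
So are $P(M=0)$ and the law of $H$ restricted to $\{M=\infty\}$.

For $j\le K$, let $\cB_j$ collect the potential records indexed by sequences that begin with $j$ ones followed by a zero. The collections $H,\cB_0,\dots,\cB_K$ partition the potential records. Draw all of them from $Q$ and compute $M$. If $M=\infty$, change nothing. If $M=k<\infty$, proceed as follows, with $H_{-1}$ empty.
\begin{enumerate}
\item Keep $H_{k-1}$ and $\cB_0,\dots,\cB_{k-1}$.
\item Redraw the rest of $H$ from $Q'(\,\cdot\mid H_{k-1},M=k)$.
\item For $j=k,\dots,K$, redraw $\cB_j$ from $Q(\,\cdot\mid H_j,M\le j)$, using the new $H_j$ and independent randomness.
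\end{enumerate}

By \eqref{e:same} and the sentence after it, the new pair $(H,M)$ has its law under $Q'$. By \eqref{e:same} again, the law of the new $H_j$ restricted to $\{M\le j\}$ is the same as under $Q$. Step 3 is therefore well defined almost surely, and it gives $(H_j,\cB_j)$ its $Q$-law on $\{M\le j\}$. On $\{M>j\}$ this pair is unchanged. Every trajectory is a function of $H$ or of some $(H_j,\cB_j)$, so every trajectory keeps its g-formula law.

No death time changes. On $\{M=k\}$, only regimens that begin with $k$ ones are affected. Before the redraw, each of them dominates $g_k$ and so has death time $J$. After step 2, $T_{K+1}=J$, because this holds on $\{M=k\}$ under $Q'$. After step 3, every regimen that begins with $j$ ones and a zero has death time $J$, because it dominates $g_j$ and the draw is conditional on $T_j=J$ under $Q$.

Thus the death times have the same joint law as under $Q$, and $M$ is unchanged. The new principal score is $Q'(M=0\mid H)=w$. Lemma~\ref{l:complete}(i) completes the model.
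\hfill$\square$

\subsection{Proof of Theorem~\ref{t:ci}: confidence sets}
\label{ap:ci}

Condition on the training sample, fix a sign, and write $\psi=\psi_{y_N}^\pm$. Then
\[
\psi(\theta)=\frac{h}{\prod_{j=0}^Kp_\theta(A_j\mid\bar L_j,\bar A_{j-1})},
\]
where $h$ does not depend on $\theta$, vanishes unless $T>t$, and satisfies $|h|\le1$. Hence $\partial\psi/\partial\theta=-\psi s_\theta$. By Assumption~\ref{a:ps}, $\psi$, $s_\theta$, and their first two derivatives are bounded near $\theta^*$. These bounds, and all remainder terms below, are uniform over models and rules.

Write $s=s_{\theta^*}$ and $I=E(ss^\top)$, and let $\psi$ without an argument be evaluated at $\theta^*$. The logistic log likelihood is concave with bounded third derivatives, and $I$ is uniformly nonsingular. The usual expansion therefore gives $\hat\theta-\theta^*=I^{-1}\PN s+O_P(N^{-1})$. A Taylor expansion of $\psi$ yields
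\begin{equation}
\label{e:lin}
\PN\psi(\hat\theta)=\PN\zeta+O_P(N^{-1}),\qquad\zeta=\psi-E(\psi s)^\top I^{-1}s.
\end{equation}
The variable $\zeta$ is bounded. Its mean is $\mu=E(\psi)$, and its variance is
\[
\omega^2=\mathrm{Var}(\psi)-E(\psi s)^\top I^{-1}E(\psi s).
\]
This is the same form of variance reduction as in Theorem 4 of \citet{xiang2024}. The estimate $\hat\omega^2$ is a smooth function of sample means of bounded variables that are Lipschitz in $\theta$. So $\hat\omega^2-\omega^2=O_P(N^{-1/2})$, and therefore $|\hat\omega-\omega|=O_P(N^{-1/4})$.

\medskip
\noindent\textit{Part (i).}
Since $D(\mathbf v,B)\ge\nu(B)$ and $E(W_0)=m$, condition \eqref{e:quant} implies $\mu\ge0$. Outside an event of vanishing probability, failure of the inequality defining $\hat{\mathcal Q}$ for this sign implies
\[
\sqrt N(\PN\zeta-\mu)<-z_\alpha(\omega+N^{-1/8}/2).
\]
If $\omega\ge N^{-1/4}$, the Berry--Esseen theorem bounds the probability of this event by $\alpha/2+O\{1/(\omega\sqrt N)\}=\alpha/2+o(1)$. If $\omega<N^{-1/4}$, Chebyshev's inequality bounds it by $O(\omega^2N^{1/4})=o(1)$. Adding over the two signs and averaging over the training sample proves (i).

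\medskip
\noindent\textit{Part (ii).}
For the violated inequality, $\mu=-\eta_N+o_P(\eta_N)$. By \eqref{e:lin}, $\sqrt N\,\PN\psi(\hat\theta)\to-\infty$ in probability, while $\hat\omega=O_P(1)$.

\medskip
\noindent\textit{Part (iii).}
If $v_k$ minimizes $\hat d_k$ over $v\ge v_{k-1}$, then $d_k(v_k)-\min_{v\ge v_{k-1}}d_k(v)\le2\max_v|\hat d_k(v)-d_k(v)|$. Substituting this in \eqref{e:regret} gives the claim.
\hfill$\square$

\subsection{The special cases of Assumption~\ref{a:conc}}
\label{ap:cases}

\noindent\textit{Bounded harm and monotonicity.}
Taking $v=u$ in \eqref{e:conc} gives the stated cap. Conversely, assume the cap. The event $\{T_k>u,\ T_{k+1}\le v\}$ is contained in $\{T_k>u\}$ and in
\[
\{u<T_k\le v\}\cup\{T_k>v\ge T_{k+1}\},
\]
which gives \eqref{e:conc}. At $v=0$ the event is empty, so the displayed formula for $c_k$ is used for $v\ge1$ and $c_k(u,0)$ is set to zero. Then (C1) holds. For $v\ge1$,
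\[
c_k(u,v)=\int_0^{S_k(u)}\one\{x<\varepsilon_k\text{ or }x>S_k(v)\}\,dx.
\]
The integrand is nonnegative and nondecreasing in $v$, and the upper limit is nonincreasing in $u$. This gives (C2), including the comparison with $v=0$. When $\varepsilon_k=0$, the cap says that $T_k\le T_{k+1}$, and $c_k(u,v)=\{S_k(u)-S_k(v)\}^+$.

\medskip
\noindent\textit{Copula bound.}
This is \eqref{e:conc} with $c_k(u,v)=1-R_k(v)-\Gamma_k\{1-S_k(u),1-R_k(v)\}$. That function equals $P(U>u,X\le v)$ for a pair $(U,X)$ with survival functions $S_k$ and $R_k$ and copula $\Gamma_k$. It is therefore nonnegative and satisfies (C1) and (C2).
\hfill$\square$

\end{document}
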